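# Infinitely thin hard rectangles of any aspect ratio are uniaxial at high density in Onsager theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Nomura, Koda, Nishioka and Okumura found no biaxial order among infinitely thin hard rectangles with aspect ratios up to 1:5. We treat every aspect ratio within Onsager's second-virial theory, with continuous orientations and without truncating the excluded volume. At all sufficiently high densities, we prove that the free-energy minimizer is unique up to rotation and exactly uniaxial. The same holds for boards of length $a$ and thickness $d$ at number density $\rho$ while $\rho a^2d$ is small. When $\rho a^2d$ is large, non-square boards are biaxial. The proof rests on a transport inequality that bounds from below the free-energy cost of any in-plane order.

**Keywords:** biaxial nematic phase, hard platelets, Onsager theory, excluded volume, mass transport

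## 1. Introduction

In a uniaxial nematic liquid crystal, the distribution of molecular orientations is symmetric about one director $\mathbf n$. In a biaxial nematic this symmetry is broken, and a second director $\mathbf m$ appears. Freiser predicted such a phase for molecules without an axis of symmetry [1], and Yu and Saupe observed one in a micellar solution [2]. It is natural to ask which shapes produce it through excluded volume alone.

The theory of hard-particle nematics goes back to Onsager [3]. Eppenga and Frenkel simulated infinitely thin discs [4], and Bates simulated several non-circular platelets [5]. Nomura et al. [6] compressed 480 infinitely thin rectangles with aspect ratios from 1:1 to 1:5 and reported only uniaxial order. Their work leaves open whether longer rectangles, or higher densities, would give a biaxial phase.

More is known for boards of finite thickness. Mulder analysed the bifurcations from the isotropic state [7]. Dussi et al. found biaxial nematics in simulations of very anisotropic cuboids near the dual shape [8]. Their free-rotation density-functional calculations use a low-order Wigner expansion, which they note loses accuracy at high density. For boards with six allowed orientations, Disertori, Giuliani and Jauslin proved that a uniaxial phase exists, and argued heuristically that biaxial order begins at $\rho a^2d\sim1$ [9]. Rigorous studies of Onsager's functional with the true excluded volume have concentrated on rods [10,11].

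For freely rotating platelets of zero thickness, scaling alone does not decide the question. The normals align to within an angle of order $1/\rho$, while the coupling between the long axes stays of order $k_BT$. That coupling competes with the in-plane entropy on equal terms at every high density. We prove that the entropy wins for every rectangle.

The paper is organized as follows. First, we fix an exact criterion for non-biaxiality. Next, we introduce the model and its high-density limit. Finally, we prove the criterion for thin rectangles and show that thickness restores biaxial order. All results concern spatially homogeneous states in Onsager's theory, which is an approximation for platelets.

## 2. Criterion for non-biaxiality

Let $\mathbf x,\mathbf y,\mathbf z$ be unit vectors along the long side, the short side and the normal of a platelet. For a molecular axis $\mathbf u$ and laboratory axes $\mathbf i,\mathbf j\in\{\mathbf l,\mathbf m,\mathbf n\}$, put

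$$S^{ij}_{uu}=\left\langle\tfrac32(\mathbf i\cdot\mathbf u)(\mathbf j\cdot\mathbf u)-\tfrac12\delta_{ij}\right\rangle,\qquad 
\mathsf C=S^{ll}_{xx}+S^{mm}_{yy}-S^{ll}_{yy}-S^{mm}_{xx}.$$

The director $\mathbf n$ is an eigenvector for the largest eigenvalue of $\langle\mathbf z\otimes\mathbf z\rangle$, and we write $S_{uu}=S^{nn}_{uu}$.

The test of Ref. 6 declares a state non-biaxial when $S_{zz}>0.7$ and $S_{xx}\approx S_{yy}\approx-0.5$. This test is not sufficient. Let $\mathbf z=\mathbf n$, and give the angle $\varphi$ between $\mathbf x$ and $\mathbf l$ the weight $1+2\epsilon\cos2\varphi$, with $0<\epsilon<1/3$. The tensors of $\mathbf x$ and $\mathbf y$ then have eigenvalues $-\frac12$ and $(1\pm3\epsilon)/4$. The state passes the test whether $S_{xx}$ is read as a component or as the eigenvalue of largest modulus. Yet $\mathsf C=3\epsilon>0$.

We therefore use the conditions in Table I. Uniaxiality in this sense gives $\mathsf C=0$ and makes all three rocking parameters of Ref. 6 vanish. It also excludes fourfold order, which second-rank tensors cannot detect.

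**Table I.** Conditions on the orientational distribution $\psi$.

| Phase | Condition |
|---|---|
| Uniaxial | $\psi$ is invariant under every rotation about $\mathbf n$ |
| Biaxial | $\mathsf C>0$ for some choice of $\mathbf l,\mathbf m$ |

## 3. Models

**Free energy.** The particles are boards with sides $a\ge b>0$ and thickness $0\le d\le b$. Put

$$\lambda=\rho ab(a+b),\qquad \nu=\rho a^2d,\qquad p=\frac a{a+b},\qquad q=\frac b{a+b}.$$

At fixed density, Onsager's theory minimizes

$$\mathcal F[\psi]=\int\psi\log\psi+\frac\rho2\iint V\psi\psi$$

over probability densities relative to normalized Haar measure on $SO(3)/D_2$.

The excluded volume $V$ is the sum of $|\det|$ over all triples of the six edge vectors of two boards [12]. Hence $\frac\rho2V$ is the symmetrization of $W_\lambda+H_\lambda$, where

$$W_\lambda=\lambda\big(p|\mathbf x_1\cdot\mathbf z_2|+q|\mathbf y_1\cdot\mathbf z_2|\big)$$

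and the symmetric kernel $H_\lambda$ collects the sixteen triples involving $d$. We have

$$q\lambda|\mathbf z_1\times\mathbf z_2|\le W_\lambda\le\lambda|\mathbf z_1\times\mathbf z_2|,\qquad 0\le H_\lambda\le8\nu. \tag{1}$$

The kernel is continuous, so minimizers exist and satisfy the Euler–Lagrange equation. We call a minimizer *centered* if the third coordinate axis $\mathbf e_3$ is a director.

**High-density limit.** Write $e_\varphi=(\cos\varphi,\sin\varphi)$. Let $R_\varphi$ be the planar rotation by $\varphi$, and put $J=R_{\pi/2}$. Integrals against $d\bar\varphi=d\varphi/\pi$ run over an interval of length $\pi$.

Choose the sign of $\mathbf z$ so that its polar angle $\vartheta$ is at most $\pi/2$. Define the tilt $\theta\in\mathbb R^2$ to have the azimuth of $\mathbf z$ and length $2\lambda\sin(\vartheta/2)$. The molecular frame is obtained from $(e_\varphi,Je_\varphi,\mathbf e_3)$ by the shortest rotation taking $\mathbf e_3$ to $\mathbf z$.

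In these coordinates Haar measure is $d\theta\,d\bar\varphi/(2\pi\lambda^2)$ on $|\theta|\le\sqrt2\lambda$, and

$$|\theta|/\sqrt2\le\lambda|\mathbf z\times\mathbf e_3|\le|\theta|.$$

Put $f=\psi/(2\pi\lambda^2)$ and $F_\lambda[f]=\mathcal F[\psi]-\log(2\pi\lambda^2)$. For bounded $\theta$, up to errors $O(\lambda^{-2})$, we have $\mathbf z=(\theta/\lambda,1)$ and $\mathbf x=(e_\varphi,-e_\varphi\cdot\theta/\lambda)$, and similarly for $\mathbf y$. Thus, locally uniformly,

$$W_\lambda\to W=w_{\varphi_1}(\theta_1-\theta_2),\qquad w_\varphi(\theta)=p|e_\varphi\cdot\theta|+q|Je_\varphi\cdot\theta|.$$

For $d=0$ the limiting functional is

$$F[f]=\int f\log f\,d\theta\,d\bar\varphi+\iint Wff .$$

We call a continuous probability density $f$ *admissible* if $e^{-C(1+|\theta|)}\le f\le Ce^{-|\theta|/C}$ for some $C$. Its in-plane distribution and in-plane relative entropy are

$$g(\varphi)=\int f\,d\theta,\qquad K=\int g\log g\,d\bar\varphi\ge0 .$$

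**The uniaxial state.** Minimize $F$ among densities $\sigma(R_{-\varphi}\theta)$, where $\sigma(\xi_1,\xi_2)$ is even in each variable. By Jensen's inequality the interaction term is at least $q\int|\xi|\sigma$. Minimizing sequences therefore have bounded first moment and entropy, and a minimizer exists by weak compactness and lower semicontinuity.

Fix one such $\sigma$. Write $f_0=\sigma(R_{-\varphi}\theta)$ and $F_0=F[f_0]$. Let $X$ have density $\sigma$, and let $\gamma$ be an independent uniform angle. The first variation has the symmetry of $\sigma$, so the Euler–Lagrange equation reads $\sigma=e^{-\Phi}$, with

$$\Phi(\xi)=\text{const}+\mathbb E\,w_0(\xi-R_\gamma X)+\mathbb E\,w_\gamma(\xi-R_\gamma X). \tag{2}$$

Thus $f_0$ is a critical point of the unrestricted functional $F$.

The function $\Phi$ is convex, even in each variable, and of linear growth. Iterating (2) shows that it is smooth, with all derivatives bounded. In particular, $X_1$ and $X_2$ have symmetric unimodal densities. Minimality under dilations makes the interaction term equal to 2. With $h(\sigma)=-\int\sigma\log\sigma$, this gives

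$$F_0=2-h(\sigma).$$

## 4. Results and Discussion

**Theorem 1.** *For every $N\ge1$ there are $\lambda_*,\nu_*>0$ with the following property. If $1\le a/b\le N$, $\lambda\ge\lambda_*$ and $\nu\le\nu_*$, then $\mathcal F$ has exactly one minimizer up to rotation, and it is uniaxial. In particular, this holds for $d=0$ and all $\lambda\ge\lambda_*$.*

*For $d=0$ and fixed $a/b$, as $\lambda\to\infty$,*

$$\lambda^2(S_{xx}+\tfrac12)\to\tfrac32\mathbb EX_1^2,\qquad \lambda^2(S_{yy}+\tfrac12)\to\tfrac32\mathbb EX_2^2,\qquad S_{zz}\to1 .$$

**Theorem 2.** *Fix $a/b>1$ and a sufficiently large $\nu$. For all sufficiently large $\lambda$, every minimizer of $\mathcal F$ is biaxial.*

The main step is the following inequality.

**Theorem 3.** *For every aspect ratio there is $\eta>0$ such that every admissible $f$ satisfies*

$$F[f]\ge F_0+\eta K. \tag{3}$$

*Moreover, $F[f]=F_0$ only if $f$ is a translate of $f_0$ in $\theta$.*

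To prove (3), we transport $f_0$ to $f$ and bound the interaction below by a linear expression. This reduces the problem to inequalities for chords of a convex curve. The method draws on Knothe's transport proof of geometric inequalities [13] and on the use of calibrations in planar convex geometry [14].

### 4.1 Chord inequalities

Given an admissible $f$, define $\Theta$ by $g(\Theta)\Theta'=1$ and $\Theta(0)=0$. It is an increasing $C^1$ diffeomorphism satisfying

$$\Theta(\varphi+\pi)=\Theta(\varphi)+\pi,\qquad \int\log\Theta'\,d\bar\varphi=-K .$$

The first lemma is a logarithmic form of an inequality proposed by Tabachnikov [15].

**Lemma 1.** *For $0<\gamma<\pi$,*

$$\int\log\frac{\sin(\Theta(\varphi+\gamma)-\Theta(\varphi))}{\sin\gamma}\,d\bar\varphi\ge-K .$$

*Proof.* Let $D(\gamma)$ be the left side plus $K$. It tends to zero at both endpoints. Differentiate once, shift $\varphi$ by $-\gamma$, and differentiate again. Jensen's inequality gives

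$$D''=\frac1{\sin^2\gamma}-\int\frac{\Theta'(\varphi)\Theta'(\varphi-\gamma)}{\sin^2(\Theta(\varphi)-\Theta(\varphi-\gamma))}\,d\bar\varphi\le\frac{1-e^{-2D}}{\sin^2\gamma}.$$

Hence $D$ cannot have a negative interior minimum. ∎

Put $t(\varphi)=e_{\Theta(\varphi)}$. For $0<\alpha\le\pi/2$, define

$$c_\alpha(\varphi)=\frac1{2\sin\alpha}\int_{-\alpha}^{\alpha}t(\varphi+\gamma)\,d\gamma,\qquad c_0=t .$$

These are normalized chords of the closed convex curve with unit tangent $t$. Put $\tilde c_\alpha(\varphi)=Jc_\alpha(\varphi-\pi/2)$, and let $\mathcal C$ be the family of all $c_\alpha$ and $\tilde c_\alpha$ with $0\le\alpha\le\pi/2$. When $\Theta$ is the identity, every member of $\mathcal C$ equals $e_\varphi$. For planar vectors, $\times$ denotes the determinant.

**Lemma 2.** *For $c,c'\in\mathcal C$, the product $c(\varphi)\times c'(\varphi+\pi/2)$ is bounded below by a positive constant depending only on $\Theta$, and*

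$$\int\log\big[c(\varphi)\times c'(\varphi+\pi/2)\big]\,d\bar\varphi\ge-K .$$

*Proof.* Up to a shift of $\varphi$, each product is either $c_\alpha(\varphi)\times c_{\alpha'}(\varphi+\pi/2)$ or $c_\alpha(\varphi)\cdot c_{\alpha'}(\varphi)$. The bounds below are uniform, so by continuity we may assume $\alpha,\alpha'>0$.

Consider the ratios

$$\frac{t(\varphi+\gamma)\times t(\varphi+\gamma')}{\sin(\gamma'-\gamma)},\qquad0<\gamma'-\gamma<\pi .$$

They lie between two positive constants. Call a function of $\varphi$ a *sine average* if it is an average of these ratios under a probability measure independent of $\varphi$. By Jensen's inequality and Lemma 1, the logarithm of a sine average has mean at least $-K$.

*Cross products.* Up to normalization, the product is the integral of $t(\varphi+\gamma)\times t(\varphi+\gamma')$ over

$$[-\alpha,\alpha]\times[\pi/2-\alpha',\pi/2+\alpha'].$$

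Let $I=[\pi/2-\alpha',\alpha]$, possibly empty. All pairs with $\gamma'<\gamma$ lie in $I\times I$. All pairs with $\gamma'>\gamma+\pi$ lie in $(-I)\times(\pi-I)$. The integral over each of these two squares vanishes, by antisymmetry and $t(\varphi+\pi)=-t(\varphi)$.

On the remainder, $0<\gamma'-\gamma<\pi$ almost everywhere. Since the product equals 1 when $\Theta$ is the identity, it is a sine average.

*Dot products.* For $0<\gamma<\pi/2$, put

$$y_\gamma=t(\varphi+\gamma)+t(\varphi-\gamma),\qquad G_\gamma(\varphi)=\tfrac12[\Theta(\varphi+\gamma)-\Theta(\varphi-\gamma)]\in(0,\pi/2).$$

Using the bisector of $t(\varphi\pm\gamma)$ as an axis, one checks that for every vector $v$,

$$y_\gamma\cdot v=\cot G_\gamma\,\big[t(\varphi-\gamma)\times v+v\times t(\varphi+\gamma)\big].$$

Take $v=y_{\gamma'}$ with $\gamma'<\gamma$. The bracket is then a sum of four positive sines, and

$$\frac{y_\gamma\cdot y_{\gamma'}}{4\cos\gamma\cos\gamma'}=\frac{\tan\gamma}{\tan G_\gamma}\times(\text{a sine average}). \tag{4}$$

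The factor $\tan\gamma/\tan G_\gamma$ also lies between positive constants.

Now $c_\alpha\cdot c_{\alpha'}$ is the expectation of the left side of (4) for independent $\gamma,\gamma'$. Their densities are $\cos\gamma/\sin\alpha$ on $(0,\alpha)$ and $\cos\gamma'/\sin\alpha'$ on $(0,\alpha')$. This proves positivity, and Jensen's inequality gives

$$\int\log(c_\alpha\cdot c_{\alpha'})\,d\bar\varphi\ge-K-\int_0^{\pi/2}A(\gamma)\omega(\gamma)\,d\gamma,\qquad 
A(\gamma)=\int\log\frac{\tan G_\gamma}{\tan\gamma}\,d\bar\varphi .$$

Here $\omega$ is the density of the larger of the two angles:

$$\omega(\gamma)=\frac{\cos\gamma\,\big[\mathbf 1_{\gamma<\alpha}\min(\sin\gamma,\sin\alpha')+\mathbf 1_{\gamma<\alpha'}\min(\sin\gamma,\sin\alpha)\big]}{\sin\alpha\sin\alpha'} .$$

The following three facts show that $\int A\omega\le0$.

1. We have $A(\pi/2-\gamma)=-A(\gamma)$, because $G_{\pi/2-\gamma}(\varphi+\pi/2)=\pi/2-G_\gamma(\varphi)$.

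2. For $\gamma\le\pi/4$, we have $A(\gamma)\le0$. Indeed, $G=G_\gamma(\varphi)$ and $G'=G_\gamma(\varphi+\pi/2)$ come from non-overlapping arcs, so $G+G'\le\pi/2$. Therefore $\tan G\tan G'\le\tan^2\frac{G+G'}2$. The mean of $(G+G')/2$ is $\gamma$, and $\log\tan$ is concave on $(0,\pi/4]$.

3. For $\gamma<\pi/4$, we have $\omega(\gamma)\ge\omega(\pi/2-\gamma)$. Indeed, the indicators are decreasing, and $\cos\gamma\min(\sin\gamma,s)\ge\sin\gamma\min(\cos\gamma,s)$ for $s\ge0$. ∎

### 4.2 A transport lemma

The matrix field below need not be symmetric. We handle this by building Knothe's map along the integral curves of one of its rows.

**Lemma 3.** *Let $M$ be a bounded $C^1$ field of $2\times2$ matrices with rows $M_1,M_2$. Suppose that $\det M$ and $M_{22}$ are bounded below by a positive constant, and that $B_i=-\sigma^{-1}\operatorname{div}(\sigma M_i)$ is bounded. Let $\mu$ be a continuous probability density on $\mathbb R^2$ satisfying the admissibility bounds. Then some map $T$ carrying $\sigma$ to $\mu$ satisfies*

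$$\mathbb E[B(X)\cdot T(X)]\ge2+\mathbb E\log\det M(X)+h(\mu)-h(\sigma).$$

*Proof.* The integral curves of $M_2$ have bounded slope. They are therefore global graphs $\xi_1=Z(\ell,\xi_2)$, with $Z(\ell,0)=\ell$. The pair $(\ell,\xi_2)$ is a $C^1$ coordinate system on the plane, and $\partial_\ell Z>0$.

In these coordinates, let $T_1(\ell)$ be the increasing map matching first marginals. Let $T_2(\ell,\cdot)$ be the increasing map matching conditional distributions. Then $T_1$ is locally absolutely continuous, and $T_2$ is $C^1$ along almost every curve. Almost everywhere,

$$\sigma=\mu(T)\,\mathcal J,\qquad \mathcal J=\frac{T_1'\,\partial_2T_2}{\partial_\ell Z},$$

where $\partial_2$ is taken at fixed $\ell$. Thus $\mathbb E\log\mathcal J=h(\mu)-h(\sigma)$.

The derivatives of $T_1$ along $M_1$ and of $T_2$ along $M_2$ are

$$D_1=\frac{T_1'\det M}{M_{22}\,\partial_\ell Z},\qquad D_2=M_{22}\,\partial_2T_2 .$$

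Both are positive, and $D_1D_2=\mathcal J\det M$.

Integration by parts gives $\mathbb E[B\cdot T]=\mathbb E[D_1+D_2]$. For $T_2$, the integration is carried out along each curve. A cutoff at radius $L$ produces an error $O(\mathbb E|T|/L)$, which vanishes as $L\to\infty$. Finally, apply $D_i\ge1+\log D_i$. ∎

The conclusion is unchanged if the target plane is rotated. We may therefore check the condition on $M_{22}$ in any positively oriented orthonormal basis of the target.

### 4.3 Proof of Theorem 3

**Linearizing the interaction.** Let $\mu_\varphi$ be the conditional tilt density of $f$ at in-plane angle $\Theta(\varphi)$. Let $T_\varphi$ carry $\sigma$ to $\mu_\varphi$; we choose these maps below. If $\varphi$ is uniform and independent of $X$, then $(T_\varphi(X),\Theta(\varphi))$ has density $f$.

Take an independent copy $(\varphi',X')$. Put $\Delta=R_\varphi X-R_{\varphi'}X'$ and

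$$k=p\operatorname{sgn}(e_\varphi\cdot\Delta)\,t(\varphi)+q\operatorname{sgn}(Je_\varphi\cdot\Delta)\,Jt(\varphi).$$

Since $w_{\Theta(\varphi)}(v)\ge k\cdot v$ for every $v$,

$$\iint Wff\ge\mathbb E\big[k\cdot(T_\varphi(X)-T_{\varphi'}(X'))\big]=\int\mathbb E[B_\varphi(X)\cdot T_\varphi(X)]\,d\bar\varphi. \tag{5}$$

The equality follows by exchanging the two particles in the second term.

To write $B_\varphi$ explicitly, put

$$s_0(u)=\mathbb E\operatorname{sgn}(u-(R_\gamma X)_1),\qquad s_i(u)=\mathbb E\operatorname{sgn}(u-X_i)\quad(i=1,2).$$

Then

$$\begin{aligned}
B_\varphi(\xi)={}&p\,s_0(\xi_1)\,c_0(\varphi)+q\,s_0(\xi_2)\,\tilde c_0(\varphi+\pi/2)\\
&+\int\big[p\,s_1(e_\gamma\cdot\xi)\,c_0(\varphi+\gamma)+q\,s_2(e_\gamma\cdot\xi)\,\tilde c_0(\varphi+\gamma)\big]\,d\bar\gamma .
\end{aligned}\tag{6}$$

In the last term we shifted $\gamma$ by $\pi/2$. When $\Theta$ is the identity, (2) gives $B_\varphi=R_\varphi\nabla\Phi$.

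**Decomposition into chords.** Since $B_\varphi$ is odd in $\xi$, it splits as $B^{(1)}+B^{(2)}$, where $B^{(j)}$ is odd in $\xi_j$ and even in the other variable.

For $\xi_1>0$ and $|\gamma|\le\pi/2$, the part of $s_i(e_\gamma\cdot\xi)$ that is odd in $\xi_1$ equals

$$\operatorname{Prob}\big(|X_i-\xi_2\sin\gamma|<\xi_1\cos\gamma\big).$$

Because $X_i$ is symmetric and unimodal, this is even in $\gamma$ and nonincreasing in $|\gamma|$. It is therefore a positive mixture of indicators of intervals $[-\alpha,\alpha]$. The same argument applies to $B^{(2)}$, with $\gamma$ centered at $\pi/2$. Consequently,

$$B^{(1)}=\int_{\mathcal C}c(\varphi)\,d\kappa_\xi(c)\quad(\xi_1>0),\qquad 
B^{(2)}=\int_{\mathcal C}c(\varphi+\pi/2)\,d\kappa'_\xi(c)\quad(\xi_2>0).$$

The positive measures $\kappa_\xi,\kappa_\xi'$, viewed as measures on the indices of $\mathcal C$, depend on neither $\Theta$ nor $\varphi$. Taking $\Theta$ to be the identity shows that their masses are $\partial_1\Phi$ and $\partial_2\Phi$.

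Define a matrix field $M_\varphi$ by its columns:

$$M^{(1)}=\frac1{\sigma(\xi)}\int_{\xi_1}^\infty(B^{(1)}\sigma)(u,\xi_2)\,du,\qquad 
M^{(2)}=\frac1{\sigma(\xi)}\int_{\xi_2}^\infty(B^{(2)}\sigma)(\xi_1,u)\,du .$$

It is $C^1$, and $B_\varphi=-\sigma^{-1}\operatorname{div}(\sigma M_\varphi)$. By oddness, the lower limits may be replaced by $|\xi_j|$. Since $\int_{|\xi_j|}^\infty\partial_j\Phi\,\sigma\,du=\sigma(\xi)$, we obtain

$$M^{(1)}=\int c(\varphi)\,d\Pi_\xi(c),\qquad M^{(2)}=\int c'(\varphi+\pi/2)\,d\Pi'_\xi(c'). \tag{7}$$

Here $\Pi_\xi,\Pi'_\xi$ are probability measures, again independent of $\Theta$ and $\varphi$.

**The free-energy bound.** By (7) and Lemma 2, $\det M_\varphi$ is bounded below by a positive constant. In the target basis $(t(\varphi),Jt(\varphi))$, the entry $M_{22}$ is $c_0(\varphi)\times M^{(2)}$, which is also bounded below.

Choose $T_\varphi$ by Lemma 3. Its construction is measurable in $\varphi$. Since $\int f\log f=K-\int h(\mu_\varphi)\,d\bar\varphi$, (5) gives

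$$F[f]\ge F_0+K+\int\mathbb E\log\det M_\varphi(X)\,d\bar\varphi. \tag{8}$$

Expand the determinant using (7), and apply Jensen's inequality. By Lemma 2, each pair $(c,c')$ contributes at least $-K$ to the last term of (8). The pair $(c_0,\tilde c_0)$ contributes zero, because

$$c_0(\varphi)\times\tilde c_0(\varphi+\pi/2)=t\times Jt=1.$$

The weight of this pair is

$$\eta=\mathbb E\big[\Pi_X(\{c_0\})\,\Pi'_X(\{\tilde c_0\})\big].$$

It is independent of $f$, and it is positive because of the first two terms of (6). This proves (3).

**Equality.** If $F[f]=F_0$, then $K=0$, so $\Theta$ is the identity and $M_\varphi=R_\varphi$. Equality in Lemma 3 forces $D_1=1$. Hence $e_\varphi\cdot T_\varphi(X)=X_1+C(\varphi)$ for some function $C$.

Equality in (5) requires the two numbers

$$X_1+C(\varphi)-e_\varphi\cdot T_{\varphi'}(X')\qquad\text{and}\qquad X_1-e_\varphi\cdot R_{\varphi'}X'$$

to have a nonnegative product almost surely. Since $X_1$ has a positive density on the whole line,

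$$e_\varphi\cdot\big(T_{\varphi'}(X')-R_{\varphi'}X'\big)=C(\varphi)$$

almost surely. Two non-parallel directions $e_\varphi$ show that $T_{\varphi'}(X')-R_{\varphi'}X'$ is constant. ∎

### 4.4 Nondegeneracy

Convergence to $f_0$ would give only approximate uniaxiality. For exact symmetry at finite density we need the second variation

$$Q(u)=\int u^2f_0+2\iint W\,(uf_0)(uf_0),\qquad\int uf_0=0 .$$

This is a continuous quadratic form on $L^2(f_0)$.

**Lemma 4.** *If $Q(u)=0$, then $uf_0=-v\cdot\nabla_\theta f_0$ for a constant vector $v$.*

*Proof.* Put $\bar u(\varphi)=\int uf_0\,d\theta$. Apply (3) to $f_0(1+\tau u)$ for bounded continuous $u$, and let $\tau\to0$. By density, $Q(u)\ge\eta\int\bar u^2\,d\bar\varphi$ for every mean-zero $u\in L^2(f_0)$. Hence $Q(u)=0$ implies $\bar u=0$.

We next use displacement convexity [16]. Let $\zeta(\theta,\varphi)$ be smooth and compactly supported in $\theta$, and move the tilts by $\tau\nabla_\theta\zeta$. The first-order relative change of density is

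$$u_\zeta=-f_0^{-1}\operatorname{div}_\theta(f_0\nabla_\theta\zeta).$$

The interaction is convex in $\tau$. The entropy term has second derivative $\int\|D^2_\theta\zeta\|^2f_0$. Since $f_0$ is critical,

$$Q(u_\zeta)\ge\int\|D_\theta^2\zeta\|^2f_0. \tag{9}$$

We use two standard facts about a smooth positive log-concave density $\sigma$. The functions $\sigma^{-1}\operatorname{div}(\sigma\nabla\zeta)$, with $\zeta\in C_c^\infty$, are dense in the mean-zero subspace of $L^2(\sigma)$ [17]. Also, $\sigma$ satisfies a Poincaré inequality [18].

By the first fact, we can choose $u_{\zeta_j}\to u$. By (9) and the second fact, $\nabla_\theta\zeta_j-v_j(\varphi)\to0$ in $L^2(f_0)$, where

$$v_j=\int f_0\nabla_\theta\zeta_j\,d\theta=\int\theta\,u_{\zeta_j}f_0\,d\theta.$$

The last expression converges in $L^2$ to some $v(\varphi)$. Thus $uf_0=-v(\varphi)\cdot\nabla_\theta f_0$.

Finally, shift the tilts by $\tau v(\varphi)$. This leaves the entropy unchanged. Given $\varphi_1,\varphi_2$, each component of $\theta_1-\theta_2$ in the frame of particle 1 has a continuous density, bounded below at zero by some $c>0$. Differentiating the interaction twice gives

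$$Q(u)\ge2cq\iint|v(\varphi_1)-v(\varphi_2)|^2\,d\bar\varphi_1d\bar\varphi_2,$$

first for bounded $v$ and then by continuity. Hence $v$ is constant. ∎

### 4.5 Finite density

**Lemma 5.** *Consider a sequence with $\lambda\to\infty$, with $a/b$ tending to a finite limit, with $\nu$ bounded, and with $H_\lambda\to H$ locally uniformly. Centered minimizers $f_j$ satisfy the admissibility bounds on their domains, with one constant $C$.*

*A subsequence converges pointwise to an admissible $f_\infty$ with $\int\theta f_\infty=0$. The value of $F[f]+\iint Hff$ at $f_\infty$ is at most its value at any bounded, compactly supported probability density.*

*Proof.* A fixed trial density gives $F_\lambda[f_j]\le C$. Put $E=\lambda\langle|\mathbf z_1\times\mathbf z_2|\rangle$. Some unit vector $\mathbf n_0$ satisfies $\lambda\langle|\mathbf z\times\mathbf n_0|\rangle\le E$.

In coordinates centered at $\mathbf n_0$, comparison with the density proportional to $e^{-|\theta|/(1+E)}$ bounds the entropy term below by $-2\log(1+E)-C$. With (1), this gives $qE-2\log(1+E)\le C$. Hence $E$ is bounded.

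It follows that $\langle\mathbf z\otimes\mathbf z\rangle=\mathbf n_0\otimes\mathbf n_0+O(1/\lambda)$. The director $\mathbf e_3$ is therefore within $O(1/\lambda)$ of $\pm\mathbf n_0$, and $\lambda\langle|\mathbf z\times\mathbf e_3|\rangle\le C$.

The Euler–Lagrange equation is $f_j\propto e^{-U_j}$, where

$$U_j(1)=\int\big[W_\lambda(1,2)+W_\lambda(2,1)+2H_\lambda(1,2)\big]f_j(2). \tag{10}$$

By (1) and the triangle inequality for $|\mathbf z\times\mathbf z'|$,

$$|\theta|/C-C\le U_j\le C(1+|\theta|).$$

This proves the uniform bounds.

Pass to a weakly convergent subsequence. The potentials (10) then converge pointwise to a continuous function, so the $f_j$ converge pointwise. Dominated convergence gives convergence of the free energies, and hence the comparison with trial densities.

Finally, centering means $\lambda\langle z_3(z_1,z_2)\rangle=0$, where $z_i$ are the components of $\mathbf z$. The function $\lambda z_3(z_1,z_2)$ tends to $\theta$ and is bounded by $|\theta|$. Thus $\int\theta f_\infty=0$. ∎

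**Proof of Theorem 1.** Suppose that uniqueness of the centered minimizer fails along a sequence with $\lambda\to\infty$, $\nu\to0$ and $a/b\le N$. We may assume that $a/b$ converges. By (1), $H=0$.

Let $f_j\ne f_j'$ be centered minimizers. Apply Lemma 5 with truncations of $f_0$ as trial densities. By Theorem 3, both sequences converge to $f_0$ along a subsequence. Put

$$\varepsilon_j=\int(1+|\theta|)|f_j-f_j'|,\qquad 
\delta_j=\frac{f_j-f_j'}{\varepsilon_j},\qquad 
u_j=\frac{\log f_j-\log f_j'}{\varepsilon_j}.$$

Then $\delta_j=L_ju_j$, where $L_j$ is the logarithmic mean of $f_j$ and $f'_j$.

By (10), $u_j$ is a constant plus a function bounded by $C(1+|\theta|)$. The constant is bounded because $\int L_ju_j=0$. Hence

$$|\delta_j|\le C(1+|\theta|)e^{-|\theta|/C}.$$

Pass to a weak limit $\delta$ of $\delta_j$, along a subsequence on which the constants converge. By (10), $u_j$ converges pointwise to

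$$u(1)=\text{const}-\int[W(1,2)+W(2,1)]\,\delta(2).$$

Therefore $\delta_j\to\delta=uf_0$ pointwise. Dominated convergence and centering give

$$\int(1+|\theta|)|\delta|=1,\qquad\int\delta=0,\qquad\int\theta\,\delta=0 .$$

Multiplying the equation for $u$ by $\delta$ and integrating gives $Q(u)=0$. By Lemma 4, $\delta=-v\cdot\nabla_\theta f_0$. But then $v=\int\theta\,\delta=0$, a contradiction.

The centered minimizer is thus unique for large $\lambda$ and small $\nu$. Rotating it about $\mathbf e_3$ gives another centered minimizer, so it is uniaxial.

For the limits, note that $\lambda\,\mathbf x\cdot\mathbf e_3\to-e_\varphi\cdot\theta$ and $\lambda\,\mathbf y\cdot\mathbf e_3\to-Je_\varphi\cdot\theta$. Both expressions are bounded by $|\theta|$. Apply dominated convergence and $S_{xx}+S_{yy}+S_{zz}=0$. ∎

**Proof of Theorem 2.** Put $r=b/a<1$, fix $\nu\ge2$, and let $\lambda\to\infty$. Then $d/a\to0$, and the triples containing $d$ twice make a vanishing contribution. The triples containing $d$ once give

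$$H(\gamma)=\nu\big[2r+(1+r^2)|\sin\gamma|+2r|\cos\gamma|\big],\qquad\gamma=\varphi_1-\varphi_2.$$

Since $1-|\cos\gamma|\le|\sin\gamma|$,

$$\nu(1-r)^2\sin^2\gamma\le H(\gamma)-H(0)\le2\nu|\sin\gamma| .$$

Let $f_\infty$ be any limit from Lemma 5, and put $\hat g=\int e^{2i\varphi}f_\infty$. Compare $f_\infty$ with the density that is uniform on $|\theta|\le1$, $0\le\varphi\le1/\nu$. Using $F[f_\infty]\ge F_0$, we find

$$\tfrac12\nu(1-r)^2\big(1-|\hat g|^2\big)\le\log\nu+C,$$

where $C$ depends only on $r$. For large $\nu$, this forces $|\hat g|\ge1/2$. With $\mathbf l$ along the preferred in-plane direction, $\mathsf C$ tends to $3|\hat g|$. Every sequence of minimizers has a subsequence of this kind, which proves the theorem. ∎

## 5. Conclusions

Within Onsager's theory, infinitely thin hard rectangles have a unique and exactly uniaxial equilibrium state at every sufficiently high density, whatever their aspect ratio. The behavior that Nomura et al. observed up to 1:5 therefore extends, in this theory, to arbitrarily long rectangles and to the limit of infinite compression. Inequality (3) gives the reason: in-plane order costs more entropy than it saves in excluded volume.

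Biaxial order at high density requires thickness. For a fixed non-square shape, Theorems 1 and 2 place its onset between two positive constant values of $\rho a^2d$. This agrees with the scale proposed in Ref. 9 for restricted orientations.

Our thresholds are not explicit, and we have not excluded a biaxial window at intermediate densities $\lambda<\lambda_*$. The corresponding question for the exact many-particle system also remains open.
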